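\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks}
\setlist[enumerate]{label=\textnormal{({\roman*})},ref={\roman*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\USF}{\mathsf{USF}}
\newcommand{\WSF}{\mathsf{WSF}}
\newcommand{\SF}{\mathrm{SF}}
\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

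\title[A characterization of rotor walk stationarity]{A characterization of infinite-step stationarity for rotor walk and the wired spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the initial rotors of a rotor walk on an infinite graph be given by the wired uniform spanning forest oriented toward infinity.
We prove that the walker escapes and leaves behind a configuration with the same law if and only if the graph is transient and almost surely every tree of the forest has one end.
Sufficiency is a theorem of Chan (2021), who asked whether one-endedness is necessary.
On recurrent graphs with a one-ended spanning tree, such as $\Zb^2$, we show that the rotor walk is recurrent.
We also extend Chan's escape rate formula to all transient graphs, and show that rotor walk from a fixed vertex of $\Zb^d$, $d\geq 3$, has more than one stationary measure.
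\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph.
Give each vertex a cyclic ordering of its neighbors and a \emph{rotor} pointing at one of them.
A walker performing \emph{rotor walk} starts at a vertex $a$, and repeatedly advances the rotor at its location by one position and steps in the new direction.
If no vertex is visited infinitely often, the walk turns the initial rotor configuration $\rho$ into a \emph{final rotor configuration} $\sigma(\rho)$.
A probability measure is \emph{infinite-step stationary} if, for $\rho$ sampled from it, $\sigma(\rho)$ is a.s.\ defined and has the same law as $\rho$.

The natural candidate for such a measure comes from spanning trees.
Take sets $Z_0\supseteq Z_1\supseteq\cdots$ with finite complements and empty intersection, glue $Z_R$ into one vertex, and orient a uniform spanning tree of the resulting graph toward that vertex.
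We write $\WSF$ for a weak limit point of these laws as $R\to\infty$, and call it the \emph{wired spanning forest oriented toward infinity}.
It is unique when $G$ is transient.
When $G$ is recurrent the orientation may depend on the choices made, and our results hold for all of them.

\begin{problem}\label{problem: main}
Determine the graphs, cyclic orderings, and initial locations for which $\WSF$ is infinite-step stationary.
\end{problem}

Chan~\cite{Cha19} found that stationarity holds on the $b$-ary tree and fails once an infinite path is attached to its root.
He then proved in \cite[Theorem~1.2]{Cha21} that it holds on every transient graph with the following property:
\begin{equation}\label{equation: 1End}
\text{Almost surely, each tree of $\WSF$ has exactly one end.} \tag{1End}
\end{equation}
Here an infinite tree has one end if any two infinite self-avoiding paths in it eventually coincide.
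Whether \eqref{equation: 1End} is necessary was left open in \cite[Section~5.2]{Cha21}.
We show that it is.
We also treat recurrent graphs, and so solve Problem~\ref{problem: main} in full.

\begin{theorem}\label{theorem: main}
Let $G$ be an infinite, connected, locally finite simple graph, with arbitrary cyclic orderings and an arbitrary initial location.
Then $\WSF$ is infinite-step stationary if and only if $G$ is transient and satisfies \eqref{equation: 1End}.
\end{theorem}

In particular, stationarity is a property of the graph alone.

The proof of necessity for transient graphs has two parts.
First we release one walker along each edge leaving a finite set.
Under stationarity, none of them can come back through a forest edge that carries an infinite branch.
This bounds the intensity of infinite branches by a multiple of the law of loop-erased random walk.
Then we resample the forest with random walk excursions from infinity, a method due to Hutchcroft~\cite{Hut18,Hut20}.
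The same bound forces infinite branches to have finite capacity and loop-erased random walk to have infinite capacity.
Hence there are no infinite branches.

Let $u(\rho)(x)$ be the number of visits to $x$ by the rotor walk, and let $\Gc(x)$ be the expected number of visits by simple random walk from $a$.
On a transient graph one always has $\Eb[u(\rho)(x)]\leq\Gc(x)$, and equality for all $x$ is equivalent to stationarity \cite[Theorems~1.1 and~1.2]{Cha19}.
So Theorem~\ref{theorem: main} settles the case of equality.

\begin{corollary}
Let $G$ be transient.
Then $\Eb_{\rho\sim\WSF}[u(\rho)(x)]=\Gc(x)$ for all $x\in V$ if and only if \eqref{equation: 1End} holds. \qed
\end{corollary}

The recurrent case of Theorem~\ref{theorem: main} relies on the next result.

\begin{theorem}\label{theorem: recurrence}
Let $G$ be recurrent, and let $\rho$ be sampled from $\WSF$.
Then the rotor walk a.s.\ visits every vertex infinitely often if and only if \eqref{equation: 1End} holds.
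\end{theorem}

The uniform spanning tree of $\Zb^2$ has one end~\cite{Pem91,BLPS01}, so the rotor walk that it defines is a.s.\ recurrent, for any cyclic orderings.

Although \eqref{equation: 1End} cannot be dropped from the stationarity theorem, it can be dropped from the application to escape rates in \cite[Theorem~1.4]{Cha21}.
Send $n$ walkers from $a$, one after another and without resetting the rotors, and remove each one that comes back to $a$.
Let $I(\rho,n)$ count those that never come back, and let $\alpha_G=1/\Gc(a)$ be the escape probability of simple random walk.

\begin{theorem}\label{theorem: escape}
Let $G$ be any transient graph.
Then, for almost every $\rho$ sampled from $\WSF$,
\[ \lim_{n\to\infty}\frac{I(\rho,n)}{n} \ = \ \alpha_G. \]
\end{theorem}

Our last result gives a negative answer to the uniqueness question in \cite[Section~5.1]{Cha21}, with the initial location fixed as it is in that paper.

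\begin{theorem}\label{theorem: nonunique}
Let $G=\Zb^d$ with $d\geq3$, and fix the cyclic orderings and the initial location.
Then there is an infinite-step stationary measure other than $\WSF$.
\end{theorem}

\subsection{Related work}
The link between rotor walk, spanning trees and Eulerian tours on finite graphs goes back to \cite{PDDK96} and is developed in \cite{HLM08}.
The wired spanning forest originates in \cite{Pem91,BLPS01}, and criteria for \eqref{equation: 1End} can be found in \cite{LMS08,LP16,Hut18}.
Chan's proof of sufficiency builds on the work of J\'arai and Redig~\cite{JR08} on sandpiles.

The resampling in Section~\ref{section: transient} is a finite-volume form of Hutchcroft's interlacement version~\cite{Hut18} of the Aldous--Broder algorithm~\cite{Ald90,Bro89}.
The idea that capacity decides whether an end survives this dynamics is from \cite{Hut18}, and the idea of building a long branch from a single trajectory is from \cite{Hut20}.

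Schramm proved that $\limsup_n I(\rho,n)/n\leq\alpha_G$ for every $\rho$ \cite[Theorem~10]{HP10}.
Escape rates are studied further in \cite{AH11,FGLP14}, and a deterministic configuration attaining the bound on any graph is built in \cite{Cha20}.

Recurrent rotor configurations are constructed in \cite{AH12}.
For independent uniform rotors on $\Zb^2$, the growth of the range was recently determined by Bou-Rabee and Peres~\cite{BP26}.
Theorem~\ref{theorem: recurrence} contrasts with Bou-Rabee's theorem~\cite{Bou26} that stationary sandpile avalanches on $\Zb^2$ are finite.
One counting step in our proof is the one he uses for waves that miss a marked vertex.

\subsection{Outline of the paper}
Section~\ref{section: notations} fixes notation, and Section~\ref{section: lemmas} contains four technical lemmas.
Theorem~\ref{theorem: main} is proved for transient graphs in Section~\ref{section: transient}, and for recurrent graphs, together with Theorem~\ref{theorem: recurrence}, in Section~\ref{section: recurrent}.
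Theorems~\ref{theorem: escape} and~\ref{theorem: nonunique} are proved in Section~\ref{section: further}.
Section~\ref{section: remarks} collects the remaining questions.

\section{Notations and definitions}\label{section: notations}

The graph $G$, the vertex $a$ and the sets $Z_R$ are as in the introduction, and $B_r$ is the ball of radius $r$ around $a$.
Whenever we let $R\to\infty$, we take $R$ so large that $Z_R$ misses all the finite sets under discussion and their neighbors.

For $Z\subseteq V$, let $\Gc_Z(x,y)$ be the expected number of steps taken from $y$ by simple random walk started at $x$ and stopped at $Z$.
The function $g_Z(x,y):=\Gc_Z(x,y)/\deg(y)$ is symmetric.
We write $p_Z(x,W)$ for the probability that this stopped walk never visits the set $W$.

\subsection{Rotor walk}
Let $\tau_x$ be the given cyclic permutation of the neighbors of $x$.
A \emph{rotor configuration with sink $Z$} assigns a neighbor $\rho(x)$ to each $x\notin Z$.
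We identify it with the set of oriented edges $(x,\rho(x))$.
The rotor walk from $b$ is defined by $X_0=b$, $\rho_0=\rho$ and
\[ X_{t+1} \ = \ \rho_{t+1}(X_t) \ = \ \tau_{X_t}(\rho_t(X_t)), \qquad \rho_{t+1}(x)=\rho_t(x) \ \text{ for } x\neq X_t, \]
and it stops on reaching $Z$.
The \emph{last-exit walk} is defined in the same way, except that $X_{t+1}=\rho_{t+1}(X_t)$ is a uniformly random neighbor of $X_t$.
It is a simple random walk that records its last exits in the rotors.

A rotor walk is \emph{transient} if it visits each vertex finitely often, which includes the case that it stops.
Its final configuration is then denoted by $\sigma(\rho)$.
A walk that visits a vertex infinitely often does the same to each neighbor.
So a walk that is not transient has empty sink and visits every vertex infinitely often, and we call it \emph{recurrent}.

The \emph{future} of $x$ in $\rho$ is the path $x,\rho(x),\rho(\rho(x)),\ldots$, ended if it reaches the sink.
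The set of vertices whose future contains $x$ is denoted by $\past(x)$.
In both walks the past of $X_t$ in $\rho_t$ increases with $t$, so that (cf.\ \cite[Lemma~2.1]{Cha21})
\begin{equation}\label{equation: trace}
X_0,\ldots,X_t \ \text{ all belong to the past of $X_t$ in $\rho_t$.}
\end{equation}
An event or function is \emph{local} if it depends on finitely many rotors.
Examples are the events $\{\past(x)\not\subseteq B_r\}$ and $\{|\past(x)|>n\}$.
Weak convergence means convergence of the probabilities of local events.

\subsection{Oriented wired spanning forest}
Let $\SF(Z)$ be the set of configurations with sink $Z$ that have no oriented cycles, including cycles of length two.
If $Z$ is \emph{cofinite}, meaning that $V\setminus Z$ is finite, let $\USF(Z)$ be the uniform measure on $\SF(Z)$.
By Wilson's algorithm~\cite{Wil96}, the futures of any list of vertices can be sampled by loop-erasing independent simple random walks, each stopped at $Z$ or at an earlier future.
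The matrix-tree theorem and Cramer's rule give
\begin{equation}\label{equation: matrix tree}
|\SF(Z\cup\{x\})| \ = \ g_Z(x,x)\,|\SF(Z)| \qquad (x\notin Z).
\end{equation}

After passing to a subsequence, we assume that $\USF(Z_R)\to\WSF$.
By K\"onig's lemma, \eqref{equation: 1End} says that $\WSF$-a.s.\ every vertex has a finite past.
If $G$ is recurrent, the unoriented wired forest is a.s.\ connected \cite[Section~5]{BLPS01}, so $\WSF$-a.s.\ any two futures merge.

Call a sink $Z$ \emph{admissible} if $G$ is transient and $Z$ is finite, or if $G$ is recurrent and $Z$ is nonempty.
For such $Z$ we write
\[ Y_R \ := \ Z\cup Z_R. \]
Then $g_{Y_R}$ increases to $g_Z<\infty$.
Moreover $\USF(Y_R)$ converges to a measure $\WSF(Z)$, which is again sampled by Wilson's algorithm.
In the transient case this follows from \cite[Theorem~5.1]{BLPS01} and its proof, and in the recurrent case it holds because each walk in the algorithm is a.s.\ finite.
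By repeated use of \eqref{equation: matrix tree}, for each finite $W$ disjoint from $Z$ the limit
\[ \kappa_Z(W) \ := \ \lim_{R\to\infty}\frac{|\SF(Y_R\cup W)|}{|\SF(Y_R)|} \]
exists and lies in $(0,\infty)$.

\begin{lemma}\label{lemma: counting}
Let $Z$ be admissible, and let $W\ni a$ be a finite connected set disjoint from $Z$.
Let $A$ be an event depending only on the rotors outside $W$.
\begin{enumerate}
\item If $T$ is a spanning tree of $W$ oriented toward $a$, then
\[ \WSF(Z\cup\{a\})[\,T\subseteq\rho,\ A\,] \ = \ \frac{\kappa_Z(W)}{g_Z(a,a)}\ \WSF(Z\cup W)[A]. \]
\item If $\WSF(Z\cup W)[A]=0$, then $\WSF(Z)[A]=0$.
\item If $\eta=(\eta_0,\ldots,\eta_n)$ is a self-avoiding path from $a$ and $W=\{\eta_0,\ldots,\eta_{n-1}\}$, then
\[ \WSF(Z)[\,\text{the future of $a$ begins with $\eta$}\,] \ = \ \kappa_Z(W)\,p_Z(\eta_n,W). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map that forgets the rotors in $W$.
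It is a bijection from the forests in $\SF(Y_R\cup\{a\})$ containing $T$ onto $\SF(Y_R\cup W)$.
Letting $R\to\infty$ gives (i) for local $A$, and hence for all $A$.
As a map from $\SF(Y_R)$ to $\SF(Y_R\cup W)$, its fibers have size at most $D:=\prod_{w\in W}\deg(w)$.
In the same way this gives $\WSF(Z)[A]\leq D\,\kappa_Z(W)\,\WSF(Z\cup W)[A]$, as in \cite[Lemma~7.5]{JR08}, and (ii) follows.
Finally, the map is a bijection from the forests in $\SF(Y_R)$ containing $\eta$ onto the forests in $\SF(Y_R\cup W)$ in which the future of $\eta_n$ ends in $Y_R$.
By Wilson's algorithm these form a fraction $p_{Y_R}(\eta_n,W)$ of $\SF(Y_R\cup W)$, and this fraction tends to $p_Z(\eta_n,W)$.
\end{proof}

\section{Proof of the technical lemmas}\label{section: lemmas}

\subsection{The first technical lemma}
We begin by computing the occupation measure of the pair $(X_t,\rho_t)$ in finite volume.
The argument is a version of those behind \cite[Section~3]{HLM08} and \cite{Ald90,Bro89}.
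For rotor walk, conclusions (i) and (ii) below are known; see \cite[Lemma~3.11]{HLM08} and \cite[Section~3]{Cha19}.

\begin{definition}
Let $Z$ be cofinite and $b\notin Z$.
We denote by $\Sc(b,Z)$ the set of pairs $(x,\xi)$, where $\xi$ is a configuration with sink $Z$ and $x$ is a vertex that lies on the future of $b$ in $\xi$ and on every oriented cycle of $\xi$.
\end{definition}

\begin{lemma}\label{lemma: states}
Let $Z$ be cofinite and $b\notin Z$.
Run the rotor walk or the last-exit walk from $b$, with $\rho$ sampled from $\USF(Z)$.
Then $(X_t,\rho_t)$ stays in $\Sc(b,Z)$, and each element of $\Sc(b,Z)$ is visited $1/|\SF(Z)|$ times in expectation.
Consequently, for both walks:
\begin{enumerate}
\item the final configuration has law $\USF(Z)$;
\item each oriented edge $(x,y)$ is crossed $g_Z(b,x)$ times in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sc=\Sc(b,Z)$, a finite set.
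Whether $(x,\xi)\in\Sc$ does not depend on $\xi(x)$.
So if a step leads from $(x,\xi)\in\Sc$ to $(x',\xi')$, then $(x,\xi')\in\Sc$.
Since $\xi'(x)=x'$, also $(x',\xi')\in\Sc$.
Let $P$ be the transition matrix on $\Sc$, with zero rows at the pairs with $x\in Z$.
Both walks stop a.s.\ from any pair, so $P^n\to0$.

Let $\Sc_0:=\{b\}\times\SF(Z)\subseteq\Sc$.
Given $(x',\xi')\in\Sc$, we count the vertices $x$ with $\xi'(x)=x'$ and $(x,\xi')\in\Sc$.
If $\xi'$ has a cycle, then this cycle passes through $x'$ and is unique, and the only such $x$ is the predecessor of $x'$ on it.
If $\xi'$ has no cycle and $x'\neq b$, the only such $x$ is the predecessor of $x'$ on the future of $b$.
If $(x',\xi')\in\Sc_0$, there is no such $x$.
When $x$ exists, the transition probabilities to $(x',\xi')$, summed over the previous value of the rotor at $x$, add up to one for either walk.

As row vectors, we thus have $\one_{\Sc}=\one_{\Sc_0}+\one_{\Sc}P$.
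Iterating gives $\one_{\Sc}=\sum_{t\geq0}\one_{\Sc_0}P^t$, which is the first claim.

The pairs in $\Sc$ with $x\in Z$ correspond bijectively to the forests $\xi\in\SF(Z)$, which gives (i).
For either walk and $x\notin Z$, the expected number of crossings of $(x,y)$ is the number of pairs $(x,\xi)\in\Sc$ divided by $\deg(x)|\SF(Z)|$.
For simple random walk this expectation is $g_Z(b,x)$, which gives (ii).
\end{proof}

\subsection{The second technical lemma}
Let $W$ be a nonempty finite set disjoint from $Z$, and fix a finite list of oriented edges from $W$ to $V\setminus W$.
In the corresponding \emph{experiment}, the $j$-th walker crosses the $j$-th edge of the list.
It then performs rotor walk with sink $Z\cup W$ in the configuration left by the earlier walkers.
The experiment consists of \emph{$k$ rounds from $W$} if every edge from $W$ to $V\setminus W$ is listed exactly $k$ times.
Rounds are the analogue for rotor walk of sandpile waves.

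A function $c$ from oriented edges to nonnegative integers is \emph{$\rho$-balanced at $x$} if, for every neighbor $y$ of $x$,
\[ c(x,y) \ = \ \Big|\Big\{\,1\leq i\leq \sum_{y'\sim x}c(y',x) \ : \ \tau_x^i(\rho(x))=y\,\Big\}\Big|. \]
The crossing numbers of an experiment started from $\rho$ are $\rho$-balanced outside $Z\cup W$.
A function that takes a single value on all edges into and out of $x$ is $\rho$-balanced at $x$ for every $\rho$.
Part (i) of the next lemma is a standard form of the abelian property.

\begin{lemma}\label{lemma: rounds}
Let $c$ be the crossing numbers of an experiment started from $\rho$.
\begin{enumerate}
\item If $c'$ is $\rho$-balanced outside $Z\cup W$, and $c\leq c'$ on the edges leaving $W$, then $c\leq c'$ everywhere.
\item In $k$ rounds, $c\leq k$.
If $x\notin Z\cup W$ and $(x,\rho(x))$ is crossed for the $k$-th time, then by that moment all edges into and out of $x$ have been crossed $k$ times.
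\item If in $k$ rounds from $\{v\}$ every walker ends at $v$, then $c=k$ on all edges with an endpoint in $\past(v)$.
In particular, $\past(v)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The steps of the experiment are well ordered.
Suppose that there is a first step at which an edge $(x,y)$ is crossed more than $c'(x,y)$ times.
Then $x\notin Z\cup W$.
So far $x$ has been entered at most $\sum_{y'}c'(y',x)$ times, and this also bounds the number of departures from $x$, including the present one.
By balance at most $c'(x,y)$ of them go to $y$, a contradiction.

(ii) Apply (i) with $c'\equiv k$.
The $k$-th crossing of $(x,\rho(x))$ is departure number $k\deg(x)$ from $x$.
It is preceded by $k\deg(x)$ arrivals, at most $k$ along each edge.

(iii) The $k\deg(v)$ returns use every edge into $v$ exactly $k$ times.
Now apply (ii) inductively, moving away from $v$ in its past.
The past is finite because the experiment has finitely many steps.
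\end{proof}

\subsection{The third technical lemma}
The next lemma turns stationarity into a statement that involves only the forest and simple random walk.

\begin{definition}
An admissible sink $Z\not\ni a$ is \emph{tame} if, for every finite connected $W\ni a$ disjoint from $Z$, and every edge $(y,w)$ with $w\in W$ and $y\notin Z\cup W$,
\begin{equation}\label{equation: tame}
\WSF(Z\cup W)\big[\,\rho(y)=w \text{ and } |\past(y)|=\infty\,\big] \quad \leq \quad p_Z(y,W).
\end{equation}
\end{definition}

\begin{lemma}\label{lemma: tame}
Let $Z\not\ni a$ be admissible, and let $\rho$ be sampled from $\WSF(Z)$.
Suppose that the rotor walk from $a$ with sink $Z$ is a.s.\ transient, and that $\sigma(\rho)$ has law $\WSF(Z)$.
Then $Z$ is tame.
\end{lemma}

\begin{proof}
\emph{Step 1: late visits are rare.}
For $Z=\varnothing$ this step is essentially in \cite[Section~6]{Cha19}.
Let $u(x)$ be the number of departures from $x$, and let $u^t(x)$ count those among the first $t$ steps.
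Write $\Eb$ for expectation for the walk in the statement, and $\Eb_R$ for the walk from $a$ with sink $Y_R$ and initial law $\USF(Y_R)$.
Since $u^t(x)$ is local, Lemma~\ref{lemma: states}(ii) gives
\[ \Eb[u^t(x)] \ = \ \lim_{R\to\infty}\Eb_R[u^t(x)] \ \leq \ \lim_{R\to\infty}\Eb_R[u(x)] \ = \ \Gc_Z(a,x). \]
Hence $\Eb[u(x)]\leq\Gc_Z(a,x)<\infty$.

Let $c$ be the crossing numbers of the walk, and let $x\notin Z$.
The rotor at $x$ moves into position $y$ exactly $c(x,y)$ times, and out of it exactly $c(x,\tau_x(y))$ times.
So
\[ c(x,y)-c(x,\tau_x(y)) \ = \ \one\{\sigma(\rho)(x)=y\}-\one\{\rho(x)=y\}. \]
By stationarity $\Eb[c(x,y)]$ does not depend on $y$, and thus equals $\Eb[u(x)]/\deg(x)$.
Therefore
\[ \Eb[u(x)] \ = \ \one\{x=a\}+\sum_{y\sim x,\ y\notin Z}\frac{\Eb[u(y)]}{\deg(y)} \qquad (x\notin Z). \]
Iterating this identity gives $\Eb[u(x)]\geq\Gc_Z(a,x)$.
So equality holds, and
\begin{equation}\label{equation: late visits}
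\lim_{t\to\infty}\ \lim_{R\to\infty}\ \Eb_R[\,u(x)-u^t(x)\,] \ = \ 0 \qquad \text{for every } x\in V.
\end{equation}

\emph{Step 2: adding $W$ to the sink.}
Fix $W,y,w$ as in \eqref{equation: tame}.
For $r<s$, let $\Ec_{r,s}$ be the event that a walk takes a step from a vertex of $B_r$ after it has been at distance $s$ from $a$.
For an edge $(v,b)$ from $W$ to $V\setminus W$, let $q_R(b,r,s)$ be the probability of $\Ec_{r,s}$ for the rotor walk from $b$ with sink $Y_R\cup W$ and initial law $\USF(Y_R\cup W)$.
We claim that
\begin{equation}\label{equation: no return}
\lim_{s\to\infty}\ \limsup_{R\to\infty}\ q_R(b,r,s) \ = \ 0 \qquad \text{for every } r.
\end{equation}

Extend each $F\in\SF(Y_R\cup W)$ to a configuration $\xi_F$ with sink $Y_R$, by adding a fixed spanning tree of $W$ oriented toward $v$ and setting $\xi_F(v)=\tau_v^{-1}(b)$.
The future of $a$ in $\xi_F$ contains $v$.
Every cycle of $\xi_F$ meets $W$, and so contains $v$.
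Thus $(v,\xi_F)\in\Sc(a,Y_R)$.
From this pair the rotor walk steps to $b$, and then copies the walk from $b$ in $F$ until the latter stops.
So if the walk from $b$ in $F$ satisfies $\Ec_{r,s}$, then so does any walk from $a$ that passes through $(v,\xi_F)$.
Summing over these $F$ and using Lemma~\ref{lemma: states},
\begin{align*}
\frac{|\SF(Y_R\cup W)|}{|\SF(Y_R)|}\ q_R(b,r,s) \ &\leq \ \Eb_R[\,u(v)\,\one_{\Ec_{r,s}}]\\
&\leq \ \Eb_R[\,u(v)-u^t(v)\,] \ + \ t\sum_{x\in B_r}\Eb_R[\,u(x)-u^s(x)\,]
\end{align*}
for every $t$.
The second inequality holds because $u^t(v)\leq t$, and because a walk from $a$ needs at least $s$ steps to reach distance $s$.
Now let $R\to\infty$, then $s\to\infty$, and then $t\to\infty$.
Since $\kappa_Z(W)>0$, \eqref{equation: no return} follows from \eqref{equation: late visits}.

\emph{Step 3: one round from $W$.}
Let $(v_1,b_1),\ldots,(v_m,b_m)$ be the edges from $W$ to $V\setminus W$, and let $\varepsilon>0$.
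Let $r_0$ be the distance from $a$ to $y$.
By \eqref{equation: no return} we can choose $r_0<r_1<\cdots<r_m$ such that $q_R(b_j,r_i,r_{i+1})\leq\varepsilon$ for all $i,j$ and all large $R$.
Sample $\rho$ from $\USF(Y_R\cup W)$ and run one round from $W$.
By Lemma~\ref{lemma: states}(i), each walker starts in a configuration with law $\USF(Y_R\cup W)$.

The edge $(y,w)$ is crossed at most once, by Lemma~\ref{lemma: rounds}(ii).
By Lemma~\ref{lemma: states}(ii) and symmetry, the probability that it is crossed is therefore
\begin{equation}\label{equation: crossed}
\sum_{j=1}^m g_{Y_R\cup W}(b_j,y) \ = \ \sum_{j=1}^m g_{Y_R\cup W}(y,b_j) \ = \ 1-p_{Y_R}(y,W).
\end{equation}
For the last equality, note that $g_{Y_R\cup W}(y,b_j)$ is the probability that simple random walk from $y$, stopped at $Y_R\cup W$, ends with the step $(b_j,v_j)$.

Suppose that $\rho(y)=w$, that $\past(y)\not\subseteq B_{r_m}$, and that $(y,w)$ is crossed.
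Take an oriented path of $\rho$ from outside $B_{r_m}$ that ends with the edge $(y,w)$.
Applying Lemma~\ref{lemma: rounds}(ii) backward along this path, we see that all its edges are crossed, in the order in which they occur on the path.
The path takes steps from vertices $x_m,\ldots,x_1,x_0=y$, in this order, where $x_i$ is at distance $r_i$ from $a$.
These $m+1$ edges are crossed by $m$ walkers acting in turn.
So for some $i$, one walker steps from $x_{i+1}$ and later from $x_i$, and this walker satisfies $\Ec_{r_i,r_{i+1}}$.
By a union bound, this has probability at most $m^2\varepsilon$.
Together with \eqref{equation: crossed}, we get for large $R$ that
\[ \USF(Y_R\cup W)\big[\,\rho(y)=w \text{ and } \past(y)\not\subseteq B_{r_m}\big] \ \leq \ p_{Y_R}(y,W)+m^2\varepsilon. \]
The event on the left is local and contains the event in \eqref{equation: tame}.
Let $R\to\infty$ and then $\varepsilon\to0$.
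\end{proof}

\subsection{The fourth technical lemma}
Let $Z\not\ni a$ be admissible.
A \emph{ray} is an infinite self-avoiding path in $V\setminus Z$ that starts at $a$.
We write $[\eta]$ for the set of rays that begin with the finite path $\eta$.
A finite or infinite self-avoiding path $\gamma$ from $a$ is \emph{backward} in $\rho$ if $\rho(\gamma_{i+1})=\gamma_i$ for all $i$.
For a Borel set $A$ of rays, put
\begin{align*}
Q(A) \ &:= \ \Eb_{\rho\sim\WSF(Z\cup\{a\})}[\,\text{number of backward rays in } A\,],\\
\lambda(A) \ &:= \ \WSF(Z)[\,\text{the future of $a$ is a ray in } A\,].
\end{align*}

\begin{lemma}\label{lemma: rays}
Let $Z\not\ni a$ be admissible.
\begin{enumerate}
\item If $Z$ is tame, then $Q\leq\lambda/g_Z(a,a)$.
\item If $Q=0$, then $\WSF(Z)$-a.s.\ every vertex in the component of $a$ in $G\setminus Z$ has a finite past.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\zeta$ be a self-avoiding path from $a$ in $V\setminus Z$ of length $n\geq1$.
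It extends to a backward ray exactly when it is backward and $\zeta_n$ has an infinite past.
Put $W=\{\zeta_0,\ldots,\zeta_{n-1}\}$.
By Lemma~\ref{lemma: counting}(i), \eqref{equation: tame} and Lemma~\ref{lemma: counting}(iii), the probability of this under $\WSF(Z\cup\{a\})$ is at most
\[ \frac{\kappa_Z(W)\,p_Z(\zeta_n,W)}{g_Z(a,a)} \ = \ \frac{\WSF(Z)[\,\text{the future of $a$ begins with $\zeta$}\,]}{g_Z(a,a)}. \]
Sum over the paths $\zeta$ of length $n$ that begin with a given $\eta$.
As $n\to\infty$, the number of those that extend to a backward ray increases to the number of backward rays in $[\eta]$, while the sum of the numerators on the right decreases to $\lambda([\eta])$.
So $Q([\eta])\leq\lambda([\eta])/g_Z(a,a)$.
In particular there are a.s.\ finitely many backward rays, and $Q$ is a finite measure.
The inequality extends to all Borel sets by the monotone class theorem.

(ii) If $Q=0$, then $\past(a)$ is finite $\WSF(Z\cup\{a\})$-a.s.
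Let $W\ni a$ be a finite connected set disjoint from $Z$, and let $A$ be the event that infinitely many vertices have a future meeting $W$.
Then $\WSF(Z\cup W)[A]=0$ by Lemma~\ref{lemma: counting}(i), and so $\WSF(Z)[A]=0$ by Lemma~\ref{lemma: counting}(ii).
\end{proof}

\section{Proof of Theorem~\ref{theorem: main} for transient graphs}\label{section: transient}

In this section $G$ is transient and $Z=\varnothing$, so that $\lambda$ is a probability measure.
We will show that if $\varnothing$ is tame, then $Q$ and $\lambda$ are carried by disjoint sets.

Our first ingredient is capacity.
For a finite set $A$, let
\[ \capa_R(A) \ := \ \sum_{v\in A}\ \sum_{b\sim v,\ b\notin A} p_{Z_R}(b,A) \]
be the effective conductance between $A$ and $Z_R$.
As $R\to\infty$ it decreases to the \emph{capacity} $\capa(A)$, which is increasing in $A$.
The capacity of an infinite set is the supremum over its finite subsets.
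For a path $\gamma$ we write $\gamma[m,n]:=\{\gamma_m,\ldots,\gamma_n\}$.

\begin{lemma}\label{lemma: tail}
If a ray $\gamma$ has finite capacity, then $\capa(\gamma[n,\infty))\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Dc(f):=\sum_{\{x,y\}\in E}(f(x)-f(y))^2$.
By transience, the completion $\mathbf D_0$ of the finitely supported functions in the norm $\Dc^{1/2}$ is a Hilbert space of functions on $V$.
For finite $A$, Dirichlet's principle says that $\capa(A)$ is the minimum of $\Dc(h)$ over $h\in\mathbf D_0$ with $h=1$ on $A$ (see \cite[Chapters~2 and~9]{LP16}).
Let $h_k$ be the minimizer for $\gamma[0,k]$.
It is orthogonal to all functions in $\mathbf D_0$ vanishing on $\gamma[0,k]$, so $\Dc(h_\ell-h_k)=\Dc(h_\ell)-\Dc(h_k)$ for $\ell\geq k$.

Given $\varepsilon>0$, we can thus choose $k$ with $\Dc(h_\ell-h_k)\leq\varepsilon$ for all $\ell\geq k$.
Choose a finitely supported $f$ with $\Dc(h_k-f)\leq\varepsilon$, and $n\geq k$ such that $f=0$ on $\gamma[n,\infty)$.
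Then $\capa(\gamma[n,\ell])\leq\Dc(h_\ell-f)\leq4\varepsilon$ for all $\ell\geq n$.
\end{proof}

Our second ingredient is \emph{resampling} with a finite set $W$ for a time $t$.
Sample $\rho$ from $\USF(Z_R\cup W)$.
Independently, give each edge $(z,x)$ from $Z_R$ to $V\setminus Z_R$ its own Poisson process of rate one on $[0,t]$.
At each arrival, run a last-exit walk from $x$ with sink $Z_R\cup W$, and call this walk an \emph{excursion}.
By Lemma~\ref{lemma: states}(i), the resulting configuration $\rho'$ again has law $\USF(Z_R\cup W)$.

The trajectories of the excursions form a Poisson process independent of $\rho$.
Let $A$ be finite.
If the excursions were not stopped at $W$, those visiting $A$ would arrive at rate $\sum_{(z,x)}(1-p_{Z_R}(x,A))$, which equals $\capa_R(A)$ by reversing paths.
Hence
\begin{equation}\label{equation: rate}
\text{excursions visit $A$ at rate at most $\capa_R(A)$, with equality if $W\subseteq A$.}
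\end{equation}

\begin{lemma}\label{lemma: finite capacity}
If $Q$ has finite total mass $|Q|$, then $Q$-almost every ray has finite capacity.
\end{lemma}

\begin{proof}
Fix $t,L>0$ and $n\leq\ell$.
Let $K(\rho)$ be the number of backward paths of length $n$ that have capacity greater than $L$ and extend to a backward path of length $\ell$.
This is a local function.
Resample with $W=\{a\}$ for time $t$.

In $\rho'$, the rotor at a visited vertex points to a visited vertex.
So if no excursion visits $a$, then every backward path of $\rho'$ is unvisited, and is therefore backward in $\rho$.
By \eqref{equation: rate} and independence,
\[ \Pb[K(\rho')\geq1] \ \leq \ t\,\capa_R(\{a\}) \ + \ e^{-tL}\,\Eb[K(\rho)]. \]
Let $R\to\infty$ and then $\ell\to\infty$.
By K\"onig's lemma, the paths that are still counted in the limit are initial segments of backward rays.
Thus, under $\WSF(\{a\})$, the probability that some backward ray $\gamma$ has $\capa(\gamma[0,n])>L$ is at most $t\capa(\{a\})+e^{-tL}|Q|$.
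These events increase with $n$, so the same bound holds for the existence of a backward ray of infinite capacity.
Let $L\to\infty$ and then $t\to0$.
\end{proof}

\begin{lemma}\label{lemma: infinite capacity}
If $\varnothing$ is tame, then $\lambda$-almost every ray has infinite capacity.
\end{lemma}

\begin{proof}
Suppose not.
By Lemma~\ref{lemma: tail}, there is $k\geq1$ for which the set $A$ of rays with $\capa(\gamma[k,\infty))\leq1/6$ has $\lambda(A)>0$.
By L\'evy's zero-one law, there is a path $\eta$ of some length $n\geq k$ with
\[ \lambda(A\cap[\eta]) \ \geq \ \tfrac12\,\lambda([\eta]) \ > \ 0. \]
Put $W=\eta[0,n-1]$, $w=\eta_{n-1}$ and $y=\eta_n$.
By Lemma~\ref{lemma: counting}(iii), $\lambda([\eta])=\kappa_\varnothing(W)\,p_\varnothing(y,W)$, and so $p_\varnothing(y,W)>0$.
Fix $\ell>n$, and let $\Hc$ be the set of self-avoiding paths $\zeta$ of length $\ell$ that begin with $\eta$ and have $\capa(\zeta[n,\ell])\leq1/6$.
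Then
\begin{equation}\label{equation: good paths}
\sum_{\zeta\in\Hc}\lambda([\zeta]) \ \geq \ \tfrac12\,\kappa_\varnothing(W)\,p_\varnothing(y,W).
\end{equation}

Resample with $W$ for time $6$.
The \emph{trunk} of an excursion attached to $(z,x)$ is the path that starts with $(z,x)$ and then follows the last exits of that excursion.
Say that the excursion has \emph{type} $\zeta$ if its trunk ends with $\zeta_\ell,\zeta_{\ell-1},\ldots,\zeta_{n-1}$.
We first compute the rate $\beta_R(\zeta)$ of such excursions.

Let $\pi$ be a self-avoiding path from $Z_R$ to $w$ whose set $\pi^\circ$ of inner vertices avoids $Z_R\cup W$.
By Lemma~\ref{lemma: states}(i), a trunk without its first edge is distributed as the future of $x$ under $\USF(Z_R\cup W)$.
So excursions with trunk $\pi$ arrive at rate
\[ \frac{|\SF(Z_R\cup W\cup\pi^\circ)|}{|\SF(Z_R\cup W)|} \ = \ \frac{|\SF(Z_R)|}{|\SF(Z_R\cup W)|}\cdot\frac{|\SF(Z_R\cup W\cup\pi^\circ)|}{|\SF(Z_R)|}. \]
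The last factor is the probability under $\USF(Z_R)$ that the future of $a$ follows $\eta$ up to $w$ and then follows $\pi$ in reverse.
Summing over the trunks of type $\zeta$ gives
\begin{equation}\label{equation: type rate}
\lim_{R\to\infty}\beta_R(\zeta) \ = \ \lambda([\zeta])/\kappa_\varnothing(W).
\end{equation}

Let $E_\zeta$ be the event that exactly one excursion visits $\zeta[n,\ell]$, and that it has type $\zeta$.
By \eqref{equation: rate},
\[ \Pb[E_\zeta] \ \geq \ 6\,\beta_R(\zeta)\,\exp\big(-6\capa_R(\zeta[n,\ell])\big). \]
The events $E_\zeta$ for $\zeta\in\Hc$ are disjoint, since on $E_\zeta$ the only excursion that visits $y$ has type $\zeta$.
On $E_\zeta$ we have $\rho'(\zeta_i)=\zeta_{i-1}$ for $n\leq i\leq\ell$.
Letting $R\to\infty$ and using \eqref{equation: type rate} and \eqref{equation: good paths}, we obtain
\[ \WSF(W)\big[\,\rho(y)=w,\ |\past(y)|>\ell-n\,\big] \ \geq \ \frac6e\sum_{\zeta\in\Hc}\frac{\lambda([\zeta])}{\kappa_\varnothing(W)} \ \geq \ \frac3e\ p_\varnothing(y,W). \]
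Since $3>e$, letting $\ell\to\infty$ contradicts \eqref{equation: tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main} for transient graphs]
If \eqref{equation: 1End} holds, then $\WSF$ is infinite-step stationary by \cite[Theorem~1.2]{Cha21}.

Conversely, suppose that $\WSF$ is infinite-step stationary.
By Lemma~\ref{lemma: tame} the empty sink is tame, so $Q\leq\lambda/g_\varnothing(a,a)$ by Lemma~\ref{lemma: rays}(i).
The rays of finite capacity are $\lambda$-null by Lemma~\ref{lemma: infinite capacity}, and hence $Q$-null.
The rays of infinite capacity are $Q$-null by Lemma~\ref{lemma: finite capacity}.
So $Q=0$, and Lemma~\ref{lemma: rays}(ii) gives \eqref{equation: 1End}.
\end{proof}

\section{Proof of Theorem~\ref{theorem: main} for recurrent graphs}\label{section: recurrent}

By Lemma~\ref{lemma: states}, a large Green function means many returns on average.
Our first ingredient shows that it also means many returns with high probability.

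\begin{lemma}\label{lemma: many returns}
Let $Z\not\ni a$ be cofinite, let $k\geq1$, and sample $\rho$ from $\USF(Z)$.
With probability at least $1-k/g_Z(a,a)$, the rotor walk from $a$ returns to $a$ at least $k\deg(a)$ times before reaching $Z$.
\end{lemma}

\begin{proof}
We use cycle popping (\cite{Wil96}, \cite[Section~4.1]{LP16}).
Place a stack of independent uniform rotors at each vertex outside $Z$, and remove cycles formed by the top rotors until none is left.
The result does not depend on the order of removal and has law $\USF(Z)$.
First remove only cycles that avoid $a$.
When none is left, the top rotors outside $a$ form a configuration $\rho'$ with law $\USF(Z\cup\{a\})$.
Then continue, and take the result as $\rho$.
Let $T$ be the past of $a$ in $\rho'$.
A vertex outside $T$ already has a path to $Z$ and is never again on a cycle.
So $\rho=\rho'$ outside $T$.

Run $k$ rounds from $\{a\}$ in $\rho'$, in a fixed order, and let $c'$ be the crossing numbers.
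By Lemma~\ref{lemma: states}, the expected number of walkers that end in $Z$ is
\[ k\sum_{b\sim a}p_Z(b,\{a\}) \ = \ k/g_Z(a,a). \]
So with probability at least $1-k/g_Z(a,a)$ they all end at $a$.
Suppose that they do.

By Lemma~\ref{lemma: rounds}(iii), $c'=k$ on all edges with an endpoint in $T$, so $c'$ is $\rho$-balanced on $T$.
It is also $\rho$-balanced outside $T\cup Z$, where $\rho=\rho'$.
Now run $k$ rounds from $\{a\}$ in $\rho$, in the order prescribed by the rotor at $a$.
By Lemma~\ref{lemma: rounds}(i), the crossing numbers are at most $c'$, which vanishes on the edges into $Z$.
So all $k\deg(a)$ walkers return to $a$, and their concatenation is an initial part of the rotor walk from $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: recurrence}]
Suppose first that the rotor walk in $\rho$ is recurrent.
Let $v\in V$, and take $t$ with $X_t=v$.
The next $\deg(v)$ trips from $v$ back to $v$ form a round, so the past of $v$ in $\rho_t$ is finite by Lemma~\ref{lemma: rounds}(iii).
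By \eqref{equation: trace}, and because unvisited rotors have not moved, it contains the past of $v$ in $\rho$.
Hence a.s.\ recurrence implies \eqref{equation: 1End}.

Now assume \eqref{equation: 1End}.
Fix $k\geq1$ and $s<\ell<r$, and a geodesic $a=v_0,\ldots,v_\ell=x$.
Sample $\rho$ from $\USF(Z_R)$, and let $\pi$ be the future of $x$.
If $\pi$ meets $B_s$, then $\past(v)\not\subseteq B_{\ell-1}$ for some $v\in B_s$.
Given $\pi$, the other rotors have law $\USF(Z_R\cup\pi)$.
So if $\pi$ misses $B_s$, then by Lemma~\ref{lemma: many returns} the walk makes $k\deg(a)$ returns before reaching $Z_R\cup\pi$, with conditional probability at least $1-k/g_{V\setminus B_s}(a,a)$.

Suppose that the walk makes these returns and leaves $B_r$ before the last of them.
At that last return the rotors on $\pi$ have not moved.
By \eqref{equation: trace}, the walk is then at a pair $(a,\xi)\in\Sc(a,Z_R)$ in which the past $T$ of $a$ satisfies $x\notin T$ and $T\not\subseteq B_r$.
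We count such pairs by joining two trees, as in \cite{Bou26}.
Choose $i$ with $v_i\in T$ and $v_{i+1}\notin T$.
Forget $\xi(a)$, reorient the tree on $T$ toward $v_i$, and add the edge $(v_i,v_{i+1})$.
This gives a forest in $\SF(Z_R)$ with $\past(v_i)=T$, which together with $i$ and $\xi(a)$ determines $\xi$.
By Lemma~\ref{lemma: states}, the walk visits such a pair with probability at most $\deg(a)\sum_{i<\ell}\USF(Z_R)[\past(v_i)\not\subseteq B_r]$.

The event that the walk makes $k\deg(a)$ returns before leaving $B_r$ is local.
Letting $R\to\infty$, we find that its probability under $\WSF$ is at least
\[ 1-\frac{k}{g_{V\setminus B_s}(a,a)}-\sum_{v\in B_s}\WSF[\past(v)\not\subseteq B_{\ell-1}]-\deg(a)\sum_{i<\ell}\WSF[\past(v_i)\not\subseteq B_r]. \]
Let $r\to\infty$, then $\ell\to\infty$, and then $s\to\infty$.
The two sums vanish by \eqref{equation: 1End}, and $g_{V\setminus B_s}(a,a)\to\infty$ because $G$ is recurrent.
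Since $k$ was arbitrary, the rotor walk is a.s.\ recurrent.
\end{proof}

Our second ingredient allows a future to serve as a sink in infinite volume.

\begin{lemma}\label{lemma: conditional}
Let $G$ be recurrent, let $\rho$ be sampled from $\WSF$, and let $\pi$ be the future of a fixed vertex $x$.
Given $\pi$, the rotors outside $\pi$ have law $\WSF(\pi)$.
\end{lemma}

\begin{proof}
Let $A$ be an event depending on the rotors in a finite set $D$.
Take independent simple random walks from the vertices of $D$, each run until it hits $x$.
By recurrence, the probability $\delta_r$ that one of them leaves $B_r$ tends to zero.
Given a path $\pi$ from $x$, use these walks in Wilson's algorithm with sink $\pi$ to determine the rotors in $D\setminus\pi$.
Let $\varphi_r(\pi)$ be the probability that the walks stay in $B_r$ and $A$ occurs.
Then $\varphi_r(\pi)$ depends only on the edges of $\pi$ that start in $B_r$.
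It is within $\delta_r$ of the claimed conditional probability of $A$, and also within $\delta_r$ of $\USF(Z_R)[A\mid\pi]$ for large $R$.

Let $C_n$ be the local event that the future of each vertex of $B_r$ reaches one of the first $n$ vertices of $\pi$ within $n$ steps.
Since futures merge, $\WSF[C_n]\to1$.
On $C_n$ no later vertex of $\pi$ lies in $B_r$, so there $\varphi_r(\pi)$ agrees with a local function.
Let $A'$ be an event determined by a finite initial segment of $\pi$.
Letting $R\to\infty$ and then $n\to\infty$ gives
\[ \big|\,\WSF[A\cap A']-\Eb[\varphi_r(\pi)\one_{A'}]\,\big| \ \leq \ \delta_r, \]
and the lemma follows as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main} for recurrent graphs]
Suppose that $G$ is recurrent and that $\WSF$ is infinite-step stationary.
We will deduce \eqref{equation: 1End}.
By Theorem~\ref{theorem: recurrence} the rotor walk is then a.s.\ recurrent, which contradicts stationarity.

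Fix $x\in V$, and let $\pi$ be its future in $\rho$.
The future of $a$ in $\sigma(\rho)$ consists of visited vertices.
If the walk never visits $\pi$, then $\pi$ is still the future of $x$ in $\sigma(\rho)$, and these two futures are disjoint.
This has probability zero, because $\sigma(\rho)$ has law $\WSF$.
By Lemma~\ref{lemma: conditional}, for almost every $\pi$ the rotor walk with sink $Z:=\pi$ and initial law $\WSF(Z)$ therefore stops a.s.

Fix such a $\pi$ with $a\notin\pi$, and let $A$ be a local event.
The event that the walk stops within $t$ steps with final configuration in $A$ is local, and for large $R$ it is the same for the sinks $Z$ and $Y_R$.
By Lemma~\ref{lemma: states}(i), its probability under $\WSF(Z)$ is at most $\lim_R\USF(Y_R)[A]=\WSF(Z)[A]$.
Letting $t\to\infty$, and doing the same for the complement of $A$, we see that the final configuration has law $\WSF(Z)$.
So $Z$ is tame by Lemma~\ref{lemma: tame}.
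By recurrence and Wilson's algorithm, the future of $a$ under $\WSF(Z)$ is a.s.\ finite, so $\lambda=0$.
By Lemma~\ref{lemma: rays}, a.s.\ every vertex in the component of $a$ in $G\setminus\pi$ has a finite past.

Almost surely, this conclusion holds simultaneously for all $x$ whose future avoids $a$.
Given $r$, a vertex $x$ far enough along the future of $a$ has a future that avoids $B_r$.
So all vertices of $B_r$ have finite pasts, and \eqref{equation: 1End} follows.
\end{proof}

\section{Proofs of Theorems~\ref{theorem: escape} and~\ref{theorem: nonunique}}\label{section: further}

As in \cite[Theorem~1.5]{Cha19}, the escape rate comes from the ergodic theorem.
Since $\WSF$ need not be stationary, we apply that theorem to a limit of finite-volume processes.

\begin{proof}[Proof of Theorem~\ref{theorem: escape}]
The $n$ walkers form an experiment with $W=\{a\}$ and $Z=\varnothing$.
Let $c$ be its crossing numbers, and let $c_R$ and $I_R(\rho,n)$ be the crossing numbers and the number of non-returning walkers when $Z=Z_R$.
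By Lemma~\ref{lemma: rounds}(i), $c_R$ is nondecreasing in $R$ and bounded by $n$.
Its limit is $\rho$-balanced outside $a$, so it dominates $c$ by the same lemma.
Summing over the edges into $a$, we get (cf.\ \cite[Section~2]{FGLP14})
\begin{equation}\label{equation: monotone}
I_r(\rho,n)\geq I_R(\rho,n) \ \text{ for } r\leq R, \qquad I(\rho,n)\geq\lim_{R\to\infty}I_R(\rho,n).
\end{equation}

Sample $\rho^{(R)}$ from $\USF(Z_R)$, and let $U^{(R)}_j$ be the least $n$ with $I_R(\rho^{(R)},n)=j$.
This is the total number of departures from $a$ in $j$ successive rotor walks with sink $Z_R$.
By Lemma~\ref{lemma: states}, the increments of $(U_j^{(R)})_{j\geq0}$ form a stationary sequence of positive integers with mean at most $\Gc(a)=1/\alpha_G$.
By tightness, $(\rho^{(R)},(U_j^{(R)})_j)$ converges in law along a subsequence to some $(\rho,(U_j)_j)$.
Here $\rho$ has law $\WSF$, and the increments of $(U_j)$ are stationary, with mean at most $1/\alpha_G$ by Fatou's lemma.

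For $R\geq r$ we have $I_r(\rho^{(R)},U_j^{(R)})\geq j$ by \eqref{equation: monotone}.
Each $I_r(\cdot,n)$ is local, so this inequality passes to the limit.
Using \eqref{equation: monotone} again, a.s.\ $I(\rho,U_j)\geq j$ for all $j$.
By Birkhoff's theorem, $U_j/j$ converges a.s.\ to some $L\geq1$ with $\Eb[L]\leq1/\alpha_G$.
For $U_j\leq n<U_{j+1}$ we have $I(\rho,n)/n\geq j/U_{j+1}$.
Hence a.s.
\[ \frac1L \ \leq \ \liminf_{n\to\infty}\frac{I(\rho,n)}n \ \leq \ \limsup_{n\to\infty}\frac{I(\rho,n)}n \ \leq \ \alpha_G, \]
where the last inequality is Schramm's bound \cite[Theorem~10]{HP10}.
So $L\geq1/\alpha_G\geq\Eb[L]$ a.s., which forces $L=1/\alpha_G$ a.s.
\end{proof}

For Theorem~\ref{theorem: nonunique} we construct a conserved quantity.
It combines the rotor weights of Holroyd and Propp~\cite{HP10} with a summable function that is harmonic modulo one, of the kind used for sandpiles by Schmidt and Verbitskiy~\cite{SV09}.

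\begin{proof}[Proof of Theorem~\ref{theorem: nonunique}]
We may assume that $a=0$.
Fix an odd $m\geq d+4$, and let $\phi:\Zb^d\to\mathbb R$ be the Fourier coefficients of
\[ \theta \ \longmapsto \ \frac{(e^{i\theta_1}-e^{-i\theta_1})^m}{2d-2\sum_{j=1}^d\cos\theta_j}. \]
The derivatives of order $k$ of this function are $O(|\theta|^{m-2-k})$ near $0$, so it is of class $C^{d+1}$ on the torus and $\phi$ is summable.
The function is odd, so $\phi(0)=0$.
The Laplacian $\Delta\phi(x):=\sum_{y\sim x}(\phi(x)-\phi(y))$ is nonzero, integer-valued, and supported on the first coordinate axis.

For each $x$, list its neighbors in cyclic order as $y_0,\ldots,y_{2d-1}$, and set $w_x(y_i):=\sum_{j=1}^i(\phi(x)-\phi(y_j))$.
Since $\Delta\phi(x)\in\Zb$, every neighbor $y$ of $x$ satisfies
\begin{equation}\label{equation: weights}
w_x(\tau_x(y))-w_x(y) \ \equiv \ \phi(x)-\phi(\tau_x(y)) \pmod 1.
\end{equation}
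Let $\chi(\rho):=\sum_x w_x(\rho(x))$ modulo one.
The series converges uniformly, so $\chi$ is continuous.
By \eqref{equation: weights}, $\chi(\rho_t)+\phi(X_t)$ is constant modulo one along the rotor walk.
For a transient walk $\phi(X_t)\to0=\phi(X_0)$, and so $\chi(\sigma(\rho))=\chi(\rho)$.

The lattice satisfies \eqref{equation: 1End} by \cite{Pem91,BLPS01}, so $\WSF$ is infinite-step stationary.
It remains so after conditioning on any event of positive probability that is defined by $\chi$.
It thus suffices to show that $\chi$ is not a.s.\ constant.

If $\phi$ were integer-valued, it would have finite nonempty support.
Then $\Delta\phi$ would be nonzero at a vertex just above, and at a vertex just below, this support in the second coordinate.
These two vertices cannot both lie on the first axis.
As $\phi(0)=0$, it follows that $\phi(x)-\phi(y)\notin\Zb$ for some edge $(x,y)$.
By \eqref{equation: weights}, $w_x$ is not constant modulo one.

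By \eqref{equation: 1End}, a.s.\ there are vertices to which no rotor points.
By translation invariance of $\WSF$, $x$ is such a vertex with positive probability.
On this event no choice of $\rho(x)$ creates a cycle, so $\rho(x)$ is uniform given the other rotors, under $\USF(Z_R)$ and hence under $\WSF$.
Therefore $\chi$ is not a.s.\ constant.
\end{proof}

\section{Concluding remarks}\label{section: remarks}
Three questions remain open.

\subsection{}
Theorem~\ref{theorem: main} rules out the uniform spanning tree as an infinite-step stationary measure on $\Zb^2$.
It does not decide whether some other measure is stationary there, which is asked in \cite[Section~5.1]{Cha21}.

\subsection{}
The construction for Theorem~\ref{theorem: nonunique} depends on the initial location.
Is $\WSF$ the only measure on $\Zb^d$, $d\geq3$, that is infinite-step stationary for all initial locations at once?

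\subsection{}
What is the law of $\sigma(\rho)$ when \eqref{equation: 1End} fails?

\end{document}
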